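\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}

\title[A doubly exponential threshold for prime graphs]
{A doubly exponential threshold for unavoidable induced subgraphs in prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Kim, Oum, and Seymour proved that every prime graph with at least $N(n)$ vertices has an induced subgraph from an explicit list indexed by $n$. The best previous bound on $N(n)$, due to Malliaris and Terry, is at least triply exponential. We show that $N(n)=2^{2^{\Theta(n)}}$. More precisely, $\log N(n)$ agrees up to a factor $O(n^5)$ with an explicit Ramsey number lying between $2^{n/4-O(1)}$ and $2^{n/2+O(1)}$. For graphs with no half-graph of height $k$ the threshold is $2^{O(n^5k)}$, and we determine its logarithm up to a factor $O(n^5)$ for every $k$.
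\end{abstract}

\maketitle

\section{Introduction}

Chudnovsky, Kim, Oum, and Seymour \cite{CKOS} proved an analogue of Ramsey's theorem for prime graphs. For each $n\geq 3$ they gave a family $\U_n$ of prime graphs, each with between $n+1$ and $2n+1$ vertices, such that every sufficiently large prime graph has an induced subgraph in $\U_n$. Here a module is a set of vertices which no outside vertex can tell apart, and a graph is prime if its only nonempty modules are the singletons and the whole vertex set. Prime graphs are the basic pieces in modular decomposition, and they are the only excluded graphs one needs to consider in the Erd\H{o}s--Hajnal conjecture \cite{APS}.

Let $N(n)$ be the number of vertices needed in this theorem. Malliaris and Terry \cite{MT} improved the original bound on $N(n)$ by taking into account how stable the graph is, in the sense of model theory. Their bound is still at least triply exponential in $n$, and they left open whether it is optimal. We know of no later improvement. In this paper we find the true rate of growth, which is doubly exponential. We prove (Theorem \ref{thm:main}) that for all $n\geq 3$,
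\[
2^{r(n)}<N(n)\leq 2^{150n^5r(n)},
\qquad\text{where}\qquad
\lfloor 2^{n/4-3}\rfloor\leq r(n)<2^{\lceil n/2\rceil}.
\]
The number $r(n)$ is an ordinary Ramsey-type number, with no primeness assumption on the host graph. It is the largest order of a graph containing no member of $\U_n$ with an independent set deleted.

The argument may be summarized as follows. A prime graph omitting $\U_n$ can be doubly exponentially large, because one can take a Ramsey graph and add a new vertex for each nonempty subset of its vertices. We show that this is essentially the only way. If no complete or independent set shatters more than $d$ vertices, then the graph has fewer than $2^{150n^5d}$ vertices. The key step is a lemma which extracts an induced matching from a family of triples while losing only a factor depending on $n$. The earlier proofs lose a root at the corresponding step. Since $d$ is less than the height of any omitted half-graph, we also learn how the threshold depends on the amount of stability, up to a polynomial factor in the exponent (Corollary \ref{cor:stable}).

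Our bounds give $n/4-O(1)\leq\log\log N(n)\leq n/2+O(\log n)$. We do not determine the coefficient of $n$. At the end of the paper we show that deciding whether it equals $1/4$ would yield an exponential improvement to the lower or the upper bound known to us for diagonal Ramsey numbers.

\tableofcontents

\section{Definitions and notation}

Graphs are finite and simple, logarithms are to base $2$, and $\overline{G}$ is the complement of $G$. We say $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. A vertex is \emph{complete} to a set if it is adjacent to all its members, and \emph{anticomplete} to it if it is adjacent to none. A set $X\subseteq V(G)$ is a \emph{module} if each vertex outside $X$ is complete or anticomplete to $X$, and $G$ is \emph{prime} if it has no module $X$ with $2\leq |X|<|V(G)|$. Thus $G$ is prime exactly when $\overline{G}$ is. In a prime graph with at least three vertices, no two vertices have the same neighborhood. A vertex $w$ is \emph{mixed} on a pair $\{x,y\}$ if it is adjacent to exactly one of $x,y$; we allow $w\in\{x,y\}$.

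The following configurations are taken from \cite{CKOS,MT}. The vertices $a_1,\ldots,a_k,b_1,\ldots,b_k$ below are distinct, and we write $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_k\}$.
\begin{itemize}
\item In a \emph{half-graph} of height $k$, $a_ib_j$ is an edge exactly when $i\leq j$, and the edges inside $A$ and inside $B$ are arbitrary. A graph with no half-graph of height $k$ is \emph{$k$-edge-stable}.
\item $H_k$ is the half-graph with $A$ and $B$ independent. The \emph{half split graph} $H'_k$ is the half-graph with $A$ independent and $B$ complete.
\item Adding to $H'_k$ a vertex with neighborhood $A$ gives $H'_{k,I}$. Adding instead a vertex with neighborhood $\{a_1\}$ gives $H_k^*$.
\item In the \emph{thin spider} with $k$ legs, $A$ is independent, $B$ is complete, and $a_ib_j$ is an edge exactly when $i=j$. Its complement, the \emph{thick spider}, has the same description with $i\neq j$ in place of $i=j$.
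\item $L(K_{2,k})$ is the line graph of $K_{2,k}$. In its complement, $A$ and $B$ are independent and $a_ib_j$ is an edge exactly when $i\neq j$.
\item $K_{1,k}^{(1)}$ is the star $K_{1,k}$ with each edge subdivided once.
\item An \emph{induced matching} is a set of pairwise disjoint edges whose ends span no other edges.
\item A \emph{chain} of length $t\geq 2$ from $\{w_0,w_1\}$ to $w_t$ is a sequence $w_0,\ldots,w_t$ of distinct vertices in which, for each $i\geq2$, the vertex $w_{i-1}$ is the only neighbor or the only non-neighbor of $w_i$ among $w_0,\ldots,w_{i-1}$.
\end{itemize}
In a chain, each $w_i$ with $i\geq 2$ has both an earlier neighbor and an earlier non-neighbor, and it is complete or anticomplete to $\{w_0,\ldots,w_{i-2}\}$. If $t\geq3$, deleting any one of $w_0,w_1,w_t$ leaves a chain of length $t-1$.

\begin{definition}\label{def:U}
For $n\geq 3$, the family $\U_n$ consists of the following graphs and their complements:
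\begin{enumerate}[(1)]
\item $K_{1,n}^{(1)}$;
\item $L(K_{2,n})$;
\item the thin spider with $n$ legs;
\item $H_n$;
\item $H'_{n,I}$;
\item $H_n^*$;
\item all prime graphs induced by a chain of length $n$.
\end{enumerate}
A graph is \emph{$\U_n$-free} if it contains no member of $\U_n$. Let $N(n)$ be the least $N$ such that no prime graph with at least $N$ vertices is $\U_n$-free. Define $N(n,k)$ in the same way for $k$-edge-stable prime graphs.
\end{definition}

All members of $\U_n$ are prime \cite{CKOS}. We need two further parameters.

\begin{definition}
A set $I\subseteq V(G)$ \emph{shatters} a set $A\subseteq V(G)\setminus I$ if every subset of $A$ is the neighborhood in $A$ of some vertex of $I$. Let $d(G)$ be the largest size of a set shattered by a complete or independent set.
\end{definition}

Clearly $d(\overline{G})=d(G)$, and $d(G)$ is at most the VC-dimension of $G$. If $G$ is $k$-edge-stable then $d(G)\leq k-1$, since a shattered set of size $k$ is one side of a half-graph. If $G$ is prime with at least three vertices then $d(G)\geq 1$, since no pair is a module.

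\begin{definition}
An \emph{$n$-remnant} is a graph $H-S$, where $H\in\U_n$ and $S$ is an independent set of $H$. Let $r(n)$ be the largest number of vertices in a graph containing no $n$-remnant.
\end{definition}

Each $H\in\U_n$ has at least four vertices, with pairwise distinct neighborhoods. So every $n$-remnant has at least two vertices, and $r(n)\geq1$. That $r(n)$ is finite is part of Lemma \ref{lem:rupper}.

\section{Outline of the proofs from \cite{CKOS} and \cite{MT}}

In this section we recall how the earlier bounds arise, list the results we quote, and chart the new proof. Write $R(k_1,\ldots,k_c)$ for the multicolor Ramsey number.

\begin{theorem}[Theorem 1.2 of \cite{CKOS}]\label{thm:ckos}
$N(n)$ is finite for every $n\geq3$.
\end{theorem}

The proof in \cite{CKOS} has three parts. First, a large independent set yields a member of $\U_n$, a large induced matching, or a tall half split graph. Second, a half split graph of height $g=4^{n-2}(n+1)+2(n-2)+1$ yields a member of $\U_n$. Third, an induced matching with $h$ edges yields one of the preceding outcomes, where $h$ is obtained by iterating a ten-color Ramsey number $n-2$ times. Put
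\[
m=2^{R(n+h,\,2n-1,\,n+g,\,n+g-1)+1}\qquad\text{and}\qquad x=R(h,n,n,g).
\]
The bound of \cite{CKOS} is $R(m,m)$. Malliaris and Terry replace the outermost use of Ramsey's theorem by a lemma on type trees and obtain $x(5m)^{x+1}$ \cite[Theorem 5.4]{MT}. Both bounds exceed $m$. Since $R(g,g)\geq 2^{g/2}$ \cite{Erdos}, we have $m>2^{2^{g/2}}$, so both are at least triply exponential in $n$.

We do not use Theorem \ref{thm:ckos}. We do use two facts about chains.

\begin{proposition}[from Proposition 2.1 of \cite{CKOS}]\label{prop:reach}
If $x,y,z$ are distinct vertices of a prime graph, then there is a chain from $\{x,y\}$ to $z$.
\end{proposition}

\begin{proposition}[Corollary 2.3 of \cite{CKOS}]\label{prop:primechain}
For $t>3$, the vertices of any chain of length $t$ include a chain of length $t-1$ which induces a prime graph.
\end{proposition}

We also use three standard facts.
\begin{enumerate}[(F1)]
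\item $R(k_1,\ldots,k_c)\leq c^{k_1+\cdots+k_c}$ for $c\geq2$, by the argument of Erd\H{o}s and Szekeres \cite{ES}.
\item (Sauer \cite{Sauer}, Shelah \cite{Shelah}.) Let $\mathcal F$ be a family of subsets of a finite set $X$. If there is no $A\subseteq X$ with $|A|>d$ such that $\{F\cap A:F\in\mathcal F\}$ is the power set of $A$, then $|\mathcal F|\leq\sum_{i\leq d}\binom{|X|}{i}\leq(|X|+1)^d$.
\item A loopless digraph on $m$ vertices with all out-degrees at most $D$ has a set of at least $m/(2D+1)$ vertices spanning no arc. Indeed, every nonempty subgraph of the underlying graph has a vertex of degree at most $2D$, so that graph is $(2D+1)$-colorable.
\end{enumerate}

The chart shows our proof of the upper bound for a prime $\U_n$-free graph $G$, with $d=d(G)$. Ramsey's theorem enters only at the bold box.

\begin{center}
\begin{tikzpicture}[>=latex,
 box/.style={draw,rectangle,text width=14em,align=center,font=\small}]
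\node[box] (c) at (0,0)
 {Chains have length at most $n$ (Lemma \ref{lem:short}).};
\node[box] (h) at (0,-1.7)
 {Half split graphs have height less than $3n^2$ (Lemma \ref{lem:split}).};
\node[box,ultra thick] (m) at (0,-3.4)
 {Matching lemma, losing a factor $2^{O(n^2)}$ (Theorem \ref{thm:matching}).};
\node[box] (i) at (0,-5.1)
 {Induced matchings have size $2^{O(n^3)}$ (Proposition \ref{prop:induced}).};
\node[box] (s) at (7.5,-5.1)
 {Complete and independent sets have size $2^{O(n^3d)}$ (Proposition \ref{prop:indep}).};
\node[box] (v) at (7.5,-1.7)
 {$G$ has $2^{O(n^5d)}$ vertices (Theorem \ref{thm:upper}).};
\draw[->] (c)--(h); \draw[->] (h)--(m); \draw[->] (m)--(i);
\draw[->] (i)--(s); \draw[->] (m.east)--(s.north west);
\draw[->] (s)--(v); \draw[->] (h)--(v);
\end{tikzpicture}
\end{center}

\section{Matching Lemma}

In this section we prove the key lemma, Theorem \ref{thm:matching}, and use it to bound the size of induced matchings. Throughout the section, $n\geq3$, $G$ is a prime $\U_n$-free graph, and
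\[
K=2^{24n^2}.
\]

\begin{lemma}\label{lem:short}
Every chain in $G$ has length at most $n$, and no vertex is mixed on $n$ edges of an induced matching.
\end{lemma}

\begin{proof}
A longer chain begins with a chain of length $n+1$, and then Proposition \ref{prop:primechain} gives a member of $\U_n$. Now suppose $w$ is mixed on each edge of an induced matching $M$ with $n$ edges. An end of an edge of $M$ has no neighbor in the other edges, so $w$ is not such an end. Hence $w$ and the ends of $M$ induce $K_{1,n}^{(1)}$, a contradiction.
\end{proof}

The next lemma replaces the exponential bound in Proposition 5.1 of \cite{CKOS} by a quadratic one. The three final cases are those of \cite{CKOS}. The saving comes from classifying each index by a single vertex of a chain, rather than by its adjacency to the whole chain.

\begin{lemma}\label{lem:split}
$G$ does not contain $H'_{3n^2}$.
\end{lemma}

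\begin{proof}
Let $s=3n^2$, and suppose $a_1,\ldots,a_s,b_1,\ldots,b_s$ form a copy of $H'_s$. By Proposition \ref{prop:reach} and Lemma \ref{lem:short}, there is a chain $w_0,\ldots,w_t$ from $\{a_1,b_1\}$ to $a_s$ with $t\leq n$. For $2\leq j\leq s$, say a vertex \emph{respects} $j$ if it is not in $\{a_j,b_j\}$, is adjacent to $b_j$, and is not adjacent to $a_j$. Then $w_0$ and $w_1$ respect every such $j$, and $w_t=a_s$ respects none. Let $J_i$ be the set of $j$ for which $w_i$ is the first vertex of the chain not respecting $j$. The sets $J_2,\ldots,J_t$ partition $\{2,\ldots,s\}$. Since $s-1>(n-1)(3n-2)$, some $J_i$ has at least $3n-1$ elements.

At most one $j\in J_i$ has $w_i\in\{a_j,b_j\}$. For each other $j\in J_i$, there are three possibilities for the adjacency of $w_i$ to $(a_j,b_j)$. So one possibility occurs for $n$ indices $j_1<\cdots<j_n$. Put $A=\{a_{j_1},\ldots,a_{j_n}\}$ and $B=\{b_{j_1},\ldots,b_{j_n}\}$. Then $A\cup B$ induces $H'_n$ and is disjoint from $\{w_0,\ldots,w_i\}$. Each of $w_0,\ldots,w_{i-1}$ is complete to $B$ and anticomplete to $A$.

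\emph{Case 1: $w_i$ is complete to $A$ and anticomplete to $B$.} Then $A\cup B\cup\{w_i\}$ induces $H'_{n,I}$.

\emph{Case 2: $w_i$ is anticomplete to $A\cup B$.} Let $p$ be a neighbor of $w_i$ among $w_0,\ldots,w_{i-1}$. The sequences $(p,a_{j_2},\ldots,a_{j_n})$ and $(b_{j_1},\ldots,b_{j_n})$ form a copy of $H'_n$ in which $p$ is the only neighbor of $w_i$. So $G$ contains $H_n^*$.

\emph{Case 3: $w_i$ is complete to $A\cup B$.} Let $p$ be a non-neighbor of $w_i$ among $w_0,\ldots,w_{i-1}$. In $\overline G$, the sequence $(p,b_{j_1},\ldots,b_{j_{n-1}})$ is independent and $(a_{j_1},\ldots,a_{j_n})$ is complete. Also in $\overline G$, the vertex $p$ is complete to $A$, and $b_{j_k}$ is adjacent to $a_{j_l}$ exactly when $k+1\leq l$. So these sequences form a copy of $H'_n$ in $\overline{G}$, in which $p$ is the only $\overline G$-neighbor of $w_i$. Thus $G$ contains $\overline{H_n^*}$.

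Each case contradicts the assumption that $G$ is $\U_n$-free.
\end{proof}

\begin{definition}
A \emph{separating system} is a family $(u_j,v_j,z_j)_{j\in J}$ of triples of vertices such that:
\begin{enumerate}[(S1)]
\item $z_i\notin\{u_j,v_j\}$ for all $i,j\in J$;
\item $z_j$ is adjacent to $u_j$ and not to $v_j$;
\item if $i\neq j$, then $z_i$ is not mixed on $\{u_j,v_j\}$;
\item if $i\neq j$, then no vertex of $\{u_i,v_i\}$ is adjacent to a vertex of $\{u_j,v_j\}$.
\end{enumerate}
\end{definition}

The pairs $\{u_j,v_j\}$ may overlap, but the $z_j$ are distinct by (S2) and (S3). Any subfamily of a separating system is a separating system. We call $J'\subseteq J$ \emph{clean} if the edges $u_jz_j$ for $j\in J'$ form an induced matching. The coloring in the next proof comes from Proposition 4.1 of \cite{CKOS}.

\begin{lemma}\label{lem:ramsey}
A separating system in $G$ with $|J|\geq K$ has a clean set of size $n$.
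\end{lemma}

\begin{proof}
Order $J$ linearly. Color each pair $i<j$ by $(\alpha,\beta,\gamma)\in\{0,1\}^3$, where $\alpha$, $\beta$, $\gamma$ indicate whether $z_iz_j$, $z_iu_j$, $z_ju_i$ respectively are edges. We have $8^{6n+6n^2}\leq K$. So by (F1) there is a monochromatic set $J'$, of size $3n^2$ if its color is $(1,0,1)$ or $(1,1,0)$ and of size $n$ otherwise. In what follows $i,j$ range over $J'$.
\begin{itemize}
\item If $\beta=\gamma=1$, then by (S2) and (S3), $v_iz_j$ is an edge exactly when $i\neq j$. So the $v_i$ are distinct, and by (S4) they are independent. With the $z_j$ they induce $\overline{L(K_{2,n})}$ if $\alpha=0$ and a thick spider with $n$ legs if $\alpha=1$.
\item If $\beta\neq\gamma$, then, after reversing the order if necessary, $u_iz_j$ is an edge exactly when $i\leq j$. So the $u_i$ are distinct, and they are independent. With the $z_j$ they induce $H_n$ if $\alpha=0$ and $H'_{3n^2}$ if $\alpha=1$.
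\item If $\beta=\gamma=0$, then $u_iz_j$ is an edge exactly when $i=j$. Again the $u_i$ are distinct and independent. If $\alpha=1$, they induce with the $z_j$ a thin spider with $n$ legs. If $\alpha=0$, then $J'$ is clean.
\end{itemize}
By Lemma \ref{lem:split} and $\U_n$-freeness, only the last outcome is possible.
\end{proof}

Ramsey's theorem, applied to all of $J$, would give a clean set whose size is only a small power of $|J|$. Instead we use Lemma \ref{lem:ramsey} to bound degrees, and obtain a clean set of linear size.

\begin{theorem}\label{thm:matching}
Every separating system $(u_j,v_j,z_j)_{j\in J}$ in $G$ has a clean set of size at least $|J|/(4K)$.
\end{theorem}

\begin{proof}
Any vertex $w$ is mixed on $\{u_j,z_j\}$ for fewer than $K$ indices $j$. Otherwise Lemma \ref{lem:ramsey}, applied to these indices, would make $w$ mixed on $n$ edges of an induced matching, contrary to Lemma \ref{lem:short}.

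Form a digraph on $J$ with an arc from $i$ to $j\neq i$ whenever $u_i$ or $z_i$ is mixed on $\{u_j,z_j\}$. Its out-degrees are at most $2(K-1)$. By (F3), some $J'\subseteq J$ with $|J'|\geq|J|/(4K)$ spans no arc.

Let $i,j\in J'$ be distinct. By (S4), $u_i$ is not adjacent to $u_j$. As $u_i$ is not mixed on $\{u_j,z_j\}$, it is not adjacent to $z_j$ either; in particular $u_i\neq u_j$. By symmetry $z_i$ is not adjacent to $u_j$. As $z_i$ is not mixed on $\{u_j,z_j\}$, it is not adjacent to $z_j$. Hence $J'$ is clean.
\end{proof}

We now run the chain-shortening induction of \cite[Proposition 4.1]{CKOS}, with Theorem \ref{thm:matching} as the inductive step.

\begin{proposition}\label{prop:induced}
Every induced matching in $G$ has at most $(8nK)^{n-1}$ edges.
\end{proposition}

\begin{proof}
Fix a vertex $y$. For $2\leq t\leq n$, let $\mu_t$ be the largest size of an induced matching in which every edge has a chain of length at most $t$ to $y$. If an edge has a chain of length $2$ to $y$, then $y$ is mixed on it. By Lemma \ref{lem:short}, this applies to at most $n-1$ edges of any induced matching. In particular $\mu_2\leq n-1$.

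Let $t\geq3$, and take a matching witnessing $\mu_t$. Discard the edges having a chain of length $2$ to $y$, and list the rest as $e_j$ for $j\in J$. Thus $|J|\geq\mu_t-(n-1)$. For each $j$ choose a chain $C_j$ from $e_j$ to $y$ of length between $3$ and $t$, and let $z_j$ be its third vertex. Write $e_j=\{u_j,v_j\}$, where $z_j$ is adjacent to $u_j$ and not to $v_j$.

By Lemma \ref{lem:short}, each $z_i$ is mixed on at most $n-1$ of the edges $e_j$. By (F3), there is $J_1\subseteq J$ with $|J_1|\geq|J|/(2n)$ such that $z_i$ is not mixed on $e_j$ for distinct $i,j\in J_1$. The triples $(u_j,v_j,z_j)_{j\in J_1}$ form a separating system. Indeed, (S2) and (S3) hold by construction, and (S4) holds because the matching is induced. For (S1), we have $z_i\notin e_i$ because the vertices of $C_i$ are distinct, and $z_i\notin e_j$ for $j\neq i$ because $z_i$ has a neighbor in $e_i$.

Theorem \ref{thm:matching} gives a clean set $J_2\subseteq J_1$ with $|J_2|\geq|J|/(8nK)$. Deleting $v_j$ from $C_j$ leaves a chain of length at most $t-1$ from $\{u_j,z_j\}$ to $y$, so $|J_2|\leq\mu_{t-1}$. Therefore
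\[
\mu_t+1\leq n+8nK\mu_{t-1}\leq 8nK(\mu_{t-1}+1).
\]
Since $\mu_2+1\leq 8nK$, we get $\mu_n+1\leq(8nK)^{n-1}$.

Finally, let $M$ be a nonempty induced matching, and take $y$ to be an end of one of its edges. By Proposition \ref{prop:reach} and Lemma \ref{lem:short}, every other edge of $M$ has a chain of length at most $n$ to $y$. So $|M|\leq\mu_n+1$.
\end{proof}

\section{Upper bound using Theorem \ref{thm:matching}}

The next proposition takes the place of Proposition 3.1 of \cite{CKOS}. Passing to a minimal distinguishing set is an idea going back to Bondy \cite{Bondy}. Related Ramsey theorems for bipartite graphs without twins appear in \cite{DOOV,AL,Hons}. The closest is that of Hons \cite{Hons}, who also combines the Sauer--Shelah lemma with a family of separated pairs.

\begin{proposition}\label{prop:indep}
Let $G$ be a prime $\U_n$-free graph with at least three vertices, and let $d=d(G)$. Then every complete or independent set in $G$ has fewer than $2^{25n^3d}$ vertices.
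\end{proposition}

\begin{proof}
Since $\overline G$ satisfies the same hypotheses, it is enough to consider an independent set $I$. As $G$ is prime, the vertices of $I$ have distinct neighborhoods in $V(G)\setminus I$. Let $X\subseteq V(G)\setminus I$ be minimal such that they have distinct neighborhoods in $X$.

By minimality, for each $z\in X$ there are $u_z,v_z\in I$ whose neighborhoods in $X$ differ only at $z$. Name them so that $z$ is adjacent to $u_z$. Then $(u_z,v_z,z)_{z\in X}$ is a separating system: (S2) and (S3) hold by the choice of $u_z,v_z$, (S1) holds because $X\cap I=\emptyset$, and (S4) holds because $I$ is independent. Theorem \ref{thm:matching} and Proposition \ref{prop:induced} give $|X|\leq4K(8nK)^{n-1}$. Since $8n\leq 2^{n^2}$, it follows that
\[
|X|+2\leq(8nK)^n\leq2^{25n^3}.
\]
The set $I$ shatters no subset of $X$ of size greater than $d$, and $d\geq1$. So (F2) gives $|I|\leq(|X|+1)^d<2^{25n^3d}$.
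\end{proof}

The observation that a polynomial bound can replace the outermost use of Ramsey's theorem is due to Malliaris and Terry \cite{MT}. In view of Lemma \ref{lem:split}, the following standard argument (compare \cite{EH}) can serve in place of their tree lemma.

\begin{lemma}\label{lem:EH}
Let $q\geq2$ and $s\geq1$ be integers. A graph with at least $q^{2s}$ vertices contains $H'_s$ or has a complete or independent set of size $q$.
\end{lemma}

\begin{proof}
Suppose there is no complete or independent set of size $q$. Let $S$ be a set of at least $q^k$ vertices, where $k\geq1$. Some vertex of $S$ has at least $q^{k-1}$ neighbors in $S$, since otherwise the greedy algorithm finds an independent set of size $q$. Likewise some vertex of $S$ has at least $q^{k-1}$ non-neighbors in $S$ other than itself. Applying these two statements alternately, starting from $k=2s$, we choose $b_s,a_s,b_{s-1},a_{s-1},\ldots,b_1,a_1$ in this order, so that each $b_i$ is complete and each $a_i$ is anticomplete to the vertices chosen after it. These vertices induce $H'_s$.
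\end{proof}

\begin{theorem}\label{thm:upper}
Let $n\geq3$, and let $G$ be a prime $\U_n$-free graph with at least three vertices. Then
\[
|V(G)|<2^{150n^5d(G)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:EH} with $q=2^{25n^3d(G)}$ and $s=3n^2$. Lemma \ref{lem:split} and Proposition \ref{prop:indep} exclude both outcomes, so $|V(G)|<q^{2s}$.
\end{proof}

It remains to bound $d(G)$. For a graph $F$, let $P(F)$ be obtained from $F$ by adding, for each $T\subseteq V(F)$, a new vertex $b_T$ with neighborhood $T$. The new vertices form an independent set.

\begin{lemma}\label{lem:power}
$P(F)$ is $\U_n$-free if and only if $F$ contains no $n$-remnant. Consequently $d(G)\leq r(n)$ for every $\U_n$-free graph $G$.
\end{lemma}

\begin{proof}
If $P(F)$ contains $H\in\U_n$, then the new vertices in this copy are independent, and deleting them leaves an $n$-remnant in $F$. Conversely, suppose $F$ contains $H-S$, with $H\in\U_n$ and $S$ independent. The vertices of $S$ have distinct neighborhoods in $H-S$, because $H$ is prime. Adding the new vertices with these neighborhoods gives a copy of $H$ in $P(F)$.

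Now let $G$ be $\U_n$-free, and let $A$ be shattered by a complete or independent set. Passing to $\overline G$ if necessary, assume the shattering set is independent. Then $G$ contains $P(G[A])$. So $G[A]$ contains no $n$-remnant, and $|A|\leq r(n)$.
\end{proof}

\begin{lemma}\label{lem:rupper}
Let $n\geq3$ and $k=\lceil n/2\rceil+1$. Then $r(n)<2^{k-1}$ and $r(n)<R(k,k)$.
\end{lemma}

\begin{proof}
Call distinct vertices $x_1,\ldots,x_k$ a \emph{threshold sequence} if each $x_i$ with $i\geq2$ is either \emph{positive}, meaning complete to $\{x_1,\ldots,x_{i-1}\}$, or \emph{negative}, meaning anticomplete to it. Every graph on $R(k,k)$ vertices has such a sequence. So does every graph on at least $2^{k-1}$ vertices, by induction on $k$: choose $x_k$ arbitrarily, and note that it has at least $2^{k-2}$ neighbors or at least $2^{k-2}$ non-neighbors. It therefore suffices to show that a graph $F$ with a threshold sequence $x_1,\ldots,x_k$ contains an $n$-remnant.

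Let $y_i$ be the new vertex of $P(F)$ whose neighbors are $x_i$, the vertex $x_{i+1}$ if it exists and is negative, and all positive $x_j$ with $j\geq i+2$. The $y_i$ are distinct, since $x_i$ is the first neighbor of $y_i$. Consider the sequence
\[
x_1,y_1,x_2,y_2,\ldots,x_k,y_k.
\]
The only earlier neighbor of $y_i$ is $x_i$. For $i\geq 2$, the vertex $y_{i-1}$ is the only earlier neighbor of $x_i$ if $x_i$ is negative, and its only earlier non-neighbor if $x_i$ is positive. So this is a chain of length $2k-1\geq n+1$. By Proposition \ref{prop:primechain}, $P(F)$ is not $\U_n$-free, and Lemma \ref{lem:power} finishes the proof.
\end{proof}

Threshold sequences are orderings of threshold graphs. The Ramsey number of this class of graphs is studied by Li \cite{Li}.

\section{A matching lower bound}

In this section we show that the graphs $P(F)$ are nearly extremal, and we state the main theorem. Write $P^-(F)=P(F)-b_\emptyset$.

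\begin{proposition}\label{prop:prime}
If $F$ has $m\geq1$ vertices, then $P^-(F)$ is prime and has at least $2^m$ vertices.
\end{proposition}

\begin{proof}
There are $2^m+m-1$ vertices. Let $X$ be a module with $|X|\geq2$. If $X$ contains distinct $a,a'\in V(F)$, then it contains $b_{\{a\}}$, which is mixed on them. If $X$ contains distinct new vertices $b_S,b_T$, then it contains the symmetric difference of $S$ and $T$. So in all cases $X$ contains some $a\in V(F)$ and some new vertex $b_S$.

Every $b_T$ with $a\in T$ is adjacent to $a$ and not to $b_S$, and so lies in $X$. Every $a'\in V(F)\setminus\{a\}$ is mixed on $\{b_{\{a\}},b_{\{a,a'\}}\}$, and so lies in $X$. Hence $V(F)\subseteq X$. Now every $b_T$ with $T\neq\emptyset$ has a neighbor in $X$ and is not adjacent to $b_S$. So $X$ is the whole vertex set.
\end{proof}

To bound $r(n)$ from below we need to know what remnants look like.

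\begin{lemma}\label{lem:remnants}
Let $H\in\U_n$ and let $S$ be an independent set of $H$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item $H-S$ has a complete or independent set of size at least $n/2$.
\item $H$ is induced by a chain $w_0,\ldots,w_n$, and $\{w_i,w_{i+1}\}\subseteq S$ for at most one $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $H$ or $\overline H$ is one of (1)--(6) in Definition \ref{def:U}. Then either $H$ has a complete set of size $n$, or $H$ is one of $K_{1,n}^{(1)}$, $\overline{L(K_{2,n})}$, $H_n$. In the first case $H-S$ has a complete set of size $n-1$. In the second, $H$ is bipartite and has $n$ disjoint edges, so $H-S$ is bipartite with at least $n$ vertices. Either way (i) holds.

Otherwise $H$ is induced by a chain $w_0,\ldots,w_n$, since a chain in $\overline H$ is also a chain in $H$. Suppose $w_i,w_{i+1}\in S$. If $i\geq 1$, then $w_i$ is the only earlier non-neighbor of $w_{i+1}$, so none of $w_0,\ldots,w_{i-1}$ is in $S$. Thus, whatever $i$ is, $w_i$ is the first vertex of the chain in $S$. This proves (ii).
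\end{proof}

The first bound below uses the counting argument of Erd\H{o}s \cite{Erdos}.

\begin{proposition}\label{prop:rlower}
For all $n\geq3$, $r(n)\geq\lfloor2^{n/4-3}\rfloor$. For all $k\geq1$, $r(6k)\geq R(k,k)-1$.
\end{proposition}

\begin{proof}
For the first bound we may assume $n\geq12$. Let $\ell=\lfloor(n-1)/2\rfloor\geq5$. Call a sequence of distinct vertices $x_1,\ldots,x_\ell$ \emph{rigid} if each $x_i$ with $i\geq3$ is complete or anticomplete to $\{x_1,\ldots,x_{i-2}\}$. Every $n$-remnant has a rigid sequence. This is clear in case (i) of Lemma \ref{lem:remnants}. In case (ii), at least $\ell$ of the $\ell+1$ disjoint pairs $\{w_{2j},w_{2j+1}\}$, $0\leq j\leq\ell$, have a vertex outside $S$, and any $\ell$ terms of a chain, taken in order, are rigid.

Take a uniformly random graph on $m=\lfloor2^{(\ell-5)/2}\rfloor$ vertices. A given sequence is rigid with probability $\prod_{i=3}^{\ell}2^{-(i-3)}=2^{-(\ell-2)(\ell-3)/2}$. So the expected number of rigid sequences is at most
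\[
2^{\ell(\ell-5)/2}\cdot2^{-(\ell-2)(\ell-3)/2}=\tfrac18.
\]
Hence some graph on $m$ vertices has none, and $r(n)\geq m$. As $\ell\geq n/2-1$, we have $m\geq\lfloor2^{n/4-3}\rfloor$.

For the second bound, let $n=6k$. It suffices to show that every $n$-remnant has a complete or independent set of size $k$. Case (i) is again clear. In case (ii), at least $2k-1$ of the pairs $\{w_{3j},w_{3j+1}\}$, $0\leq j\leq 2k-1$, have a vertex outside $S$. Choose one such vertex from each. No two chosen vertices are consecutive in the chain, so each is complete or anticomplete to the set of all earlier chosen vertices. The same alternative holds for $k$ of them, and these form a complete or independent set.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $n\geq3$,
\[
2^{r(n)}<N(n)\leq2^{150n^5r(n)}
\qquad\text{and}\qquad
\lfloor2^{n/4-3}\rfloor\leq r(n)<2^{\lceil n/2\rceil}.
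\]
In particular, $\log\log N(n)=\log r(n)+O(\log n)$ and $N(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

\begin{proof}
The upper bound on $N(n)$ follows from Theorem \ref{thm:upper} and Lemma \ref{lem:power}. For the lower bound, let $F$ have $r(n)$ vertices and contain no $n$-remnant. By Lemma \ref{lem:power} and Proposition \ref{prop:prime}, $P^-(F)$ is a prime $\U_n$-free graph with at least $2^{r(n)}$ vertices. The bounds on $r(n)$ are Proposition \ref{prop:rlower} and Lemma \ref{lem:rupper}.
\end{proof}

The same proof covers every amount of stability.

\begin{corollary}\label{cor:stable}
Let $n\geq3$, $k\geq2$, and $m=\min\{k-1,r(n)\}$. Then
\[
2^m<N(n,k)\leq2^{150n^5m}.
\]
\end{corollary}

\begin{proof}
A $k$-edge-stable $\U_n$-free graph $G$ has $d(G)\leq m$, so Theorem \ref{thm:upper} gives the upper bound. For the lower bound, take $F$ with $m$ vertices and no $n$-remnant. Every edge of $P^-(F)$ meets $V(F)$, while a half-graph of height $k$ has $k>m$ disjoint edges. So $P^-(F)$ is $k$-edge-stable, as well as prime and $\U_n$-free, and it has at least $2^m$ vertices.
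\end{proof}

\begin{remark}
The factor $n^5$ in Theorem \ref{thm:upper} and Corollary \ref{cor:stable} cannot be replaced by $o(n\log n)$. Let $n\geq8$ and $D=\lfloor n/2\rfloor-3$. Take the rooted tree in which vertices at depth less than $D$ have $n-2$ children, and vertices at depth $D$ have one child, a leaf. It has more than $(n-2)^D$ vertices. It is $3$-edge-stable, as it has no $4$-cycle. It is prime, as a non-trivial module in a tree consists of leaves with a common neighbor.

This tree is also $\U_n$-free. Among the graphs (1)--(6) and their complements, only $K_{1,n}^{(1)}$ is acyclic, and it has a vertex of degree $n$. In a chain $w_0,\ldots,w_n$ the first three vertices span an edge. So in a triangle-free graph each $w_i$ with $i\geq4$ is anticomplete to them, and hence adjacent to $w_{i-1}$. This gives a path of length $n-3$, whereas the tree has diameter $2D+2\leq n-4$.
\end{remark}

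\begin{remark}
Let $c=\limsup_{n}\frac1n\log\log N(n)$. Theorem \ref{thm:main} shows that $c=\limsup_n\frac1n\log r(n)$ and that $\frac14\leq c\leq\frac12$. We leave the value of $c$ open. The inequalities $r(n)<R(\lceil n/2\rceil+1,\lceil n/2\rceil+1)$ and $R(k,k)\leq r(6k)+1$ give
\[
4^{c}\leq\limsup_{k\to\infty}R(k,k)^{1/k}\leq64^{c}.
\]
So if $c>\frac14$, then Erd\H{o}s's lower bound $2^{k/2}$ can be improved exponentially for infinitely many $k$. If $c=\frac14$, then $R(k,k)\leq(2\sqrt2+o(1))^k$. As far as we know, both conclusions are open; see \cite{Morris,CFW} for recent work on diagonal Ramsey numbers.
\end{remark}

\end{document}
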